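\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,mathrsfs,enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbf Q}
\newcommand{\Qb}{\overline{\mathbf Q}}
\newcommand{\Z}{\mathbf Z}
\newcommand{\F}{\mathbf F}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\sE}{\mathscr E}
\newcommand{\dd}{\mathfrak d}
\newcommand{\pp}{\mathfrak p}
\newcommand{\LL}{\mathfrak L}
\newcommand{\eps}{\varepsilon}
\newcommand{\Nm}{\mathrm N}
\DeclareMathOperator{\ord}{ord}
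\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\divi}{div}

\title[The Schinzel--W\'ojcik problem on CM elliptic curves]
{Generalized Jacobians, orders of reductions and the Schinzel--W\'ojcik
problem on CM elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schinzel and W\'ojcik proved that any two rational numbers other than $0,\pm1$
have the same multiplicative order modulo infinitely many primes. We prove the
elliptic analogue, unconditionally, for every elliptic curve over $\Q$ with
complex multiplication.

More precisely, let $E/K$ be an elliptic curve over a number field, with complex
multiplication by an order in $F$, and let $P,Q\in E(K)$ have infinite order. If
$K=\Q$ or $K=F$, then $P$ and $Q$ generate the same subgroup modulo infinitely
many primes $\pp$, and $\sum(\log\Nm\pp)^{-s}$, taken over these primes, diverges
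for every $s<1/2$. Over an arbitrary number field the same holds unless $Q$ is
N\'eron--Tate orthogonal to every image of $P$ under an endomorphism. The proof
rests on a reciprocity law that expresses a power residue symbol of the
denominator of $\ell P+Q$ through the Galois action on a generalized Jacobian.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Equal multiplicative orders and the Schinzel--W\'ojcik theorem}

For a rational number $\alpha$ and a prime $p$ at which it is a unit, let
$\ord_p(\alpha)$ be its order in $\F_p^\times$. The basic result on coincidences
between two such orders is the following.

\begin{theorem}[Schinzel--W\'ojcik \cite{SW}]\label{thm:SW}
Let $\alpha,\beta\in\Q\setminus\{0,\pm1\}$. Then
\[
 \ord_p(\alpha)=\ord_p(\beta)
\]
for infinitely many primes $p$. Equivalently, $\alpha$ and $\beta$ generate the
same subgroup of $\F_p^\times$ for infinitely many $p$.
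\end{theorem}

For three or more numbers, W\'ojcik \cite{Wojcik} obtained results under
Hypothesis~H. Pappalardi--Susa \cite{PS} worked under the generalized Riemann
hypothesis (GRH), and J\"arviniemi \cite{Jarviniemi} gave a complete criterion
under the same hypothesis. Unconditional extensions to other ground fields are
delicate even for two numbers. Just--Pollack \cite{JP} treated two integers of an
imaginary quadratic field. Pollack \cite{Pollack} treated global function fields,
and also number fields when a suitable auxiliary prime can be found.

The elementary method runs as follows. Let $\ell$ be prime and suppose that $p$
divides $\alpha^\ell\beta-1$. If $p\not\equiv1\pmod\ell$, then $\alpha$ and
$\beta$ generate the same subgroup modulo $p$. One shows that such a divisor
exists by computing $\alpha^\ell\beta-1$ modulo $\ell$ with Fermat's congruence.

\subsection{The elliptic problem and primitive points}

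Let $E/K$ be an elliptic curve over a number field. For $P,Q\in E(K)$, put
\[
 \sE_K(P,Q):=
 \bigl\{\pp\text{ of good reduction}:
 \langle\overline P_\pp\rangle=\langle\overline Q_\pp\rangle
 \text{ in }E(k_\pp)\bigr\}.
\]
At these primes the two reductions have the same order. Since $E(k_\pp)$ need not
be cyclic, equality of subgroups is the stronger of the two possible analogues of
the condition in Theorem~\ref{thm:SW}.

\begin{problem}[Elliptic Schinzel--W\'ojcik problem]\label{prob:main}
If $P$ and $Q$ have infinite order, is $\sE_K(P,Q)$ infinite?
\end{problem}

Several neighboring questions have been studied. Corrales-Rodrig\'a\~nez--Schoof
\cite{CS} considered pairs for which one order divides the other at almost every
prime. Pink \cite{Pink} and Perucca \cite{Perucca} prescribed finitely many
primary parts of the orders of reductions. Their results control the ratio of the
two orders for dependent points, but for independent points infinitely many
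primary parts intervene. S\'eguin \cite{Seguin} and Verzobio \cite{Verzobio}
bounded from below the number of primes satisfying the single inclusion
$\overline Q_\pp\in\langle\overline P_\pp\rangle$.

Problem~\ref{prob:main} is also related to the Lang--Trotter conjecture on
primitive points \cite{LT}. For CM curves, Gupta--Murty \cite{GM} treated that
conjecture at split primes under GRH, and one expects their method to give a
positive density in Problem~\ref{prob:main} under the same hypothesis. For the
multiplicative group, an unconditional proof of the infinitude in Artin's
conjecture has recently been announced \cite{OpenAI}. Our argument is independent
of these analytic methods. To our knowledge, Problem~\ref{prob:main} had not been
settled unconditionally for any pair of points independent over the endomorphism
ring.

\subsection{Generalized Jacobians}

The elliptic counterpart of $\alpha^\ell\beta-1$ is the denominator of
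$\ell P+Q$. Suppose that $E$ has complex multiplication and that $\ell$ is inert
in the CM field. A prime divisor of this denominator then either lies in
$\sE_K(P,Q)$ or satisfies a congruence modulo $\ell$, as in the multiplicative
case. Fermat's congruence, however, has no direct counterpart. Although
$\ell P\equiv-P$ modulo $\ell$ for suitable $\ell$, the denominators of
$\ell P+Q$ and $Q-P$ need not be congruent.

The discrepancy is recorded by a generalized Jacobian
\[
 1\longrightarrow\Gm\xrightarrow{\iota}G\longrightarrow E\longrightarrow0
\]
attached to $Q$. If $X\in G$ lifts $P$, then $(\ell+1)X$ reduces modulo $\ell$ to
an element of the toric kernel, and this element is the missing factor. It is a
form of the Tate--Lichtenbaum pairing \cite{FR,Schaefer}, and it may also be
viewed as a tame Mazur--Tate height \cite{MT}.

We exploit the fact that this factor varies with $\ell$. Commutators in the
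Galois group of the division points of $X$ are given by the Weil pairing. This
principle is known from the Kummer theory of one-motives
\cite{Ribet87,JR,Bertrand,Bertolin}. It prevents the factor from being a product
of power residue symbols of finitely many fixed numbers. A finite set
$\sE_K(P,Q)$ would force exactly such an expression.

\subsection*{Main results}

Our first theorem answers Problem~\ref{prob:main} for all CM curves over $\Q$,
with no condition on the points or on the order of complex multiplication.

\begin{theorem}\label{thm:intro-Q}
Let $F$ be an imaginary quadratic field, and let $K=\Q$ or $K=F$. Let $E/K$ be an
elliptic curve such that $\End(E_{\Qb})$ is an order in $F$, and let
$P,Q\in E(K)$ have infinite order. Then $\sE_K(P,Q)$ is infinite. More precisely,
\begin{equation}\label{eq:divergence}
 \sum_{\pp\in\sE_K(P,Q)}\frac1{(\log\Nm\pp)^s}=\infty
 \qquad(0<s<1/2).
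\end{equation}
\end{theorem}

The second theorem allows any ground field. Write $\langle\ ,\ \rangle$ for the
N\'eron--Tate pairing.

\begin{theorem}\label{thm:intro-K}
Let $E/K$ be a CM elliptic curve over a number field and let $P,Q\in E(K)$.
Suppose that
\[
 \langle\alpha P,Q\rangle\ne0
 \qquad\text{for some }\alpha\in\End(E_{\Qb}).
\]
Then $\sE_K(P,Q)$ is infinite and \eqref{eq:divergence} holds.
\end{theorem}

By partial summation, \eqref{eq:divergence} implies that for every $\eta>0$ there
are arbitrarily large $x$ with
\[
 \#\{\pp\in\sE_K(P,Q):\Nm\pp\le x\}>(\log x)^{1/2-\eta}.
\]

Both theorems follow from Theorem~\ref{thm:main}, whose hypothesis is the
nonvanishing of a matrix built from the Galois conjugates of $P$ and $Q$. We do
not settle Problem~\ref{prob:main} for curves without complex multiplication, or
for all orthogonal pairs over larger fields; see Remark~\ref{rem:limits}.

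\medskip
\noindent\textbf{Organization.}
Section~\ref{sec:denominators} studies the prime divisors of the denominator of
$\ell P+Q$ for inert $\ell$. Section~\ref{sec:jacobian} proves the reciprocity
law, shows that the resulting symbol varies, and deduces the main theorem.
Section~\ref{sec:pairs} verifies its hypothesis in the two situations above and
gives an example.

\section{Denominator ideals and inert primes}\label{sec:denominators}

Fix $\Qb\subset\mathbf C$. We write $c$, or a bar, for complex conjugation, and
$\Gamma_L=\Gal(\Qb/L)$. A bar over a point denotes reduction. The curve $E/K$ has
complex multiplication by an order $\cO\subset F$, and $P,Q\in E(K)$ have
infinite order. We assume $P\ne Q$, since otherwise there is nothing to prove.

On $E$ and on each of its conjugates, endomorphisms are identified with elements
of $\cO$ through their action on invariant differentials. With this normalization
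isogenies are $\cO$-linear, and
\[
 \gamma(\alpha R)=\gamma(\alpha)\,\gamma(R)
 \qquad(\gamma\in\Gamma_\Q,\ \alpha\in\cO).
\]
We fix a nonzero $\delta\in\cO$ with $\overline\delta=-\delta$.

\begin{lemma}\label{lem:base-change}
Let $K'/K$ be finite. If \eqref{eq:divergence} holds over $K'$, then it holds
over $K$.
\end{lemma}

\begin{proof}
Let $\pp$ be a prime of good reduction and let $\pp'\mid\pp$. Since $E(k_\pp)$
injects into $E(k_{\pp'})$, one has $\pp'\in\sE_{K'}(P,Q)$ if and only if
$\pp\in\sE_K(P,Q)$. There are at most $[K':K]$ primes above $\pp$, and each has
norm at least $\Nm\pp$.
\end{proof}

The curve $E$ has finitely many conjugates, all isogenous to $E$ over $\Qb$. We
may therefore enlarge $K$ and assume from now on that:
\begin{enumerate}[label=\textup{(K\arabic*)}]
\item $K$ contains $F$ and is Galois over $\Q$, with group $\Sigma$;
\item $E[3]\subseteq E(K)$;
\item for each $\sigma\in\Sigma$ there is a $K$-isogeny
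      $u_\sigma:E^\sigma\to E$, whose degree we denote by $d_\sigma$.
\end{enumerate}

Choose $W\in\Z P$ such that $W$, $W-P$, $W-Q$ and $W-P-Q$ all have infinite
order. Each requirement excludes at most one multiple of $P$. Next choose a finite
set $S$ of rational primes with the following properties. It contains $2$, $3$ and
the primes ramified in $K$. The curve $E$ has a Weierstrass equation over
$\cO_K[1/S]$ with unit discriminant. Finally, the points
\begin{equation}\label{eq:six-points}
 P,\quad Q,\quad P-Q,\quad W,\quad W-P,\quad W-Q,\quad W-P-Q
\end{equation}
are nonzero modulo every prime $\pp$ not lying over $S$. We write $\pp\nmid S$
for such primes, and put
\[
 n_\pp:=\ord(\overline P_\pp),
 \qquad
 \sE:=\{\pp\in\sE_K(P,Q):\pp\nmid S\}.
\]

\begin{definition}
For $R\in E(K)$ and $\pp\nmid S$, let $i_\pp(R)$ be the largest $k\ge0$ such that
$R$ reduces to zero modulo $\pp^k$, with $i_\pp(0)=\infty$. For $R\ne0$, the
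\emph{denominator ideal} is
\[
 \dd(R):=\prod_{\pp\nmid S}\pp^{i_\pp(R)}.
\]
\end{definition}

The ideal $\dd(R)^2$ is the prime-to-$S$ part of the denominator of $x(R)$.
Comparing with the canonical height, we obtain
\begin{equation}\label{eq:height}
 \log\Nm\dd(nP)\ll n^2,
 \qquad
 \log\Nm\dd(nP+Q)\ll n^2
\end{equation}
for all $n\ge1$ for which the points are nonzero.

The quotient of these two ideals has an explicit generator. Let $B$ be the
divisor $(W-Q)-(W)$. For a function $f$ whose divisor is disjoint from $B$, put
$f(B):=f(W-Q)/f(W)$.

\begin{lemma}\label{lem:generator}
Let $n\ge1$ with $nP+Q\ne0$. There is $f_n\in K(E)^\times$ with
\[
 \divi f_n=(W+nP)-(W-P)-(n+1)\bigl((P)-(0)\bigr).
\]
This divisor is disjoint from $B$, and
\[
 v_\pp\bigl(f_n(B)\bigr)=i_\pp(nP+Q)-i_\pp(nP)
 \qquad(\pp\nmid S).
\]
\end{lemma}

\begin{proof}
The divisor has degree zero and sum zero, so it is principal. It is disjoint from
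$B$ because $nP$, $nP+Q$ and the points \eqref{eq:six-points} are nonzero.

Write it as $\sum_j a_j(R_j)$. On the smooth model at $\pp$, the divisor of $f_n$
is the corresponding sum of sections plus a multiple of the special fiber. Every
section meets that fiber once, and two distinct sections $R,R'$ meet with
multiplicity $i_\pp(R-R')$. Hence
\[
 v_\pp\bigl(f_n(B)\bigr)
 =\sum_j a_j\bigl(i_\pp(R_j-W+Q)-i_\pp(R_j-W)\bigr).
\]
By the choice of $S$, only $R_j=W+nP$ contributes.
\end{proof}

We use the following part of the main theorem of complex multiplication
\cite[\S7]{ST}; see also \cite[Chapter~II, \S\S9--10]{ATAEC}. For every prime
$\pp$ of good reduction, the Frobenius endomorphism of the reduced curve is
induced by an element $\pi_\pp\in\cO_F$, and
\begin{equation}\label{eq:deuring}
 \pi_\pp\cO_F=\Nm_{K/F}\pp,
 \qquad
 \#E(k_\pp)=\Nm_{F/\Q}(1-\pi_\pp).
\end{equation}

The next lemma is the elliptic form of the observation of Schinzel and W\'ojcik.

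\begin{lemma}\label{lem:alternative}
Let $\ell$ be a rational prime inert in $F$, and let $\pp\nmid S$. Then
$\pi_\pp\equiv1\pmod{\ell\cO_F}$ in each of the following cases:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $i_\pp(\ell P)>0$;
\item $i_\pp(\ell P+Q)>0$ and $\pp\notin\sE$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (i) we have $n_\pp=\ell$, because $\overline P_\pp\ne0$. In case (ii) the
point $\overline Q_\pp=-\ell\overline P_\pp$ does not generate
$\langle\overline P_\pp\rangle$, so $\ell\mid n_\pp$. In both cases $\ell$ divides
$\Nm_{F/\Q}(1-\pi_\pp)$. As $\ell$ is inert, it divides $1-\pi_\pp$.
\end{proof}

As in \cite{JP}, we take auxiliary primes $\ell$ whose Frobenius is a complex
conjugation. For these primes the Frobenius endomorphism can be determined
exactly.

\begin{lemma}\label{lem:supersingular}
Let $\ell\notin S$ be a prime whose Frobenius class in $\Sigma$ is that of $c$.
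Then $\ell$ is inert in $F$, and every prime $\mathfrak l\mid\ell$ of $K$ has
residue field $\F_{\ell^2}$. For every $\sigma\in\Sigma$, the Frobenius
endomorphism of $E^\sigma$ modulo $\mathfrak l$ is $[-\ell]$.
\end{lemma}

\begin{proof}
The first assertions hold because $c$ has order two and is nontrivial on $F$.
Thus $\Nm_{K/F}\mathfrak l=\ell\cO_F$. By \eqref{eq:deuring} for $E^\sigma$, the
Frobenius is $u\ell$ with $u\in\cO_F^\times$.

By (K1) and (K2), the endomorphism $u\ell-1$ kills the $3$-torsion of the reduced
curve. Hence $(u\ell-1)/3$ is an endomorphism, and so an algebraic integer. The
Weil pairing gives $\mu_3\subset K$, whence $\ell\equiv-1\pmod3$. It follows that
$u+1\in3\cO_F$. Since $|u+1|\le2$, we obtain $u=-1$.
\end{proof}

\section{Generalized Jacobians and a reciprocity law}\label{sec:jacobian}

\subsection{Kummer theory and the Weil pairing}

Choose $\cO$-linearly independent points $R_1,\ldots,R_r\in E(K)$ and an integer
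$n_0\ge1$ such that
\begin{equation}\label{eq:coordinates}
 n_0u_\sigma P^\sigma=\sum_i a_{\sigma i}R_i,
 \qquad
 n_0u_\sigma Q^\sigma=\sum_i b_{\sigma i}R_i
 \qquad(\sigma\in\Sigma),
\end{equation}
with coefficients in $\cO$. For a sign $\eps\in\{\pm1\}$, put $\eps_\sigma=1$ if
$\sigma$ fixes $F$, and $\eps_\sigma=\eps$ otherwise.

\begin{definition}\label{def:nondegenerate}
Let $H^\eps\in M_r(F)$ be the matrix with entries
\[
 H^\eps_{ij}:=\sum_{\sigma\in\Sigma}\frac{\eps_\sigma}{d_\sigma}
 \bigl(\overline{b_{\sigma i}}\,a_{\sigma j}
 +\eps\,\overline{a_{\sigma i}}\,b_{\sigma j}\bigr).
\]
The pair $(P,Q)$ is \emph{nondegenerate} if, for some choice of the preceding
data, $H^\eps\ne0$ for at least one sign $\eps$.
\end{definition}

For the rest of this section we assume that $(P,Q)$ is nondegenerate, and we fix
$\eps$ with $H^\eps\ne0$.

Let $m$ be a prime. For a $K$-rational point $R$ on $E^\sigma$ and an element
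$\tau\in\Gamma_K$ fixing $E^\sigma[m]$, put $\kappa_R(\tau)=\tau R'-R'$, where
$mR'=R$. The theorem of Bashmakov and Ribet \cite{Bashmakov},
\cite[Theorem~1.2]{Ribet79} states that, since the $R_i$ are $\cO$-linearly
independent, the map
\begin{equation}\label{eq:bashmakov}
 (\kappa_{R_1},\ldots,\kappa_{R_r}):\Gamma_{K(E[m])}\longrightarrow E[m]^r
\end{equation}
is surjective for all but finitely many $m$.

We fix once and for all a prime $m\ge5$ outside $S$ for which
\eqref{eq:bashmakov} is surjective. We take it so large that $n_0$, $\delta$, the
$d_\sigma$ and the nonzero entries of $H^\eps$ all act invertibly on $E[m]$. Each
$u_\sigma$ is then an isomorphism on $m$-torsion. Hence
\[
 K_m:=K(E[m])=K(E^\sigma[m])\qquad(\sigma\in\Sigma)
\]
is Galois over $\Q$.

\emph{From now on the group $\mu_m$, in which the Weil pairing $e_m$ takes its
values, is written additively.} Let $V$ be the image of the homomorphism
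\[
 \kappa=(\kappa_{P^\sigma},\kappa_{Q^\sigma})_\sigma:
 \Gamma_{K_m}\longrightarrow\prod_{\sigma\in\Sigma}E^\sigma[m]^2.
\]
The group $\Gamma_\Q$ acts on the product, permuting its factors, and
\begin{equation}\label{eq:equivariance}
 \kappa(\gamma\tau\gamma^{-1})=\gamma\kappa(\tau)
 \qquad(\gamma\in\Gamma_\Q,\ \tau\in\Gamma_{K_m}).
\end{equation}
For $v=(x_\sigma,y_\sigma)_\sigma$ and $v'=(x'_\sigma,y'_\sigma)_\sigma$ in $V$,
define
\[
 b_\eps(v,v'):=\sum_\sigma\eps_\sigma
 \bigl(e_m(y_\sigma,x'_\sigma)+\eps\,e_m(x_\sigma,y'_\sigma)\bigr).
\]

\begin{lemma}\label{lem:form}
The group $V$ is stable under $\cO$, and $b_\eps$ is not identically zero on
$V\times V$.
\end{lemma}

\begin{proof}
Let $v=\kappa(\tau)$ and $t_i=\kappa_{R_i}(\tau)$. By \eqref{eq:coordinates},
\[
 n_0u_\sigma x_\sigma=\sum_i a_{\sigma i}t_i,
 \qquad
 n_0u_\sigma y_\sigma=\sum_i b_{\sigma i}t_i.
\]
Since \eqref{eq:bashmakov} is surjective, $V$ is the image of $E[m]^r$ under an
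$\cO$-linear map. The Weil pairing satisfies
\[
 e_m(u_\sigma x,u_\sigma y)=d_\sigma e_m(x,y),
 \qquad
 e_m(\alpha x,y)=e_m(x,\overline\alpha y)\quad(\alpha\in\cO).
\]
Consequently
\[
 n_0^2\,b_\eps(v,v')=\sum_{i,j}e_m(t_i,H^\eps_{ij}t'_j).
\]
Some entry $H^\eps_{ij}$ acts invertibly on $E[m]$, and the $t_i,t'_j$ are
arbitrary. The right-hand side is therefore not identically zero.
\end{proof}

\subsection{The generalized Jacobian}

The sections $W$ and $W-Q$ are disjoint over $\cO_K[1/S]$. Gluing them gives a
nodal curve, whose generalized Jacobian is a semiabelian scheme
\[
 1\longrightarrow\Gm\xrightarrow{\iota}G\longrightarrow E\longrightarrow0
\]
over $\cO_K[1/S]$; see \cite[Chapter~V]{Serre} and \cite[\S\S9.2--9.4]{BLR}. On
the complement of the two sections there is a morphism $j$ to $G$, sending $R$ to
the class of $(R)-(0)$. It lifts the identity of $E$. If
$\divi f=\sum a_i(T_i)$ is disjoint from $B$, then
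\begin{equation}\label{eq:abel}
 \sum a_i\,j(T_i)=\iota\bigl(f(B)\bigr).
\end{equation}
We identify $\mu_m$ with its image under $\iota$, both in $G[m]$ and in each
conjugate $G^\sigma[m]$.

The following description of the Galois action is standard. We include the proof
to fix the signs.

\begin{lemma}\label{lem:torsion-action}
Let $\tau\in\Gamma_{K_m}$, and let $\xi\in G^\sigma[m]$ lie above
$T\in E^\sigma[m]$. Then
\[
 (\tau-1)\xi=e_m\bigl(\kappa_{Q^\sigma}(\tau),T\bigr).
\]
In particular, $\Gamma_{K_m}$ acts on $G^\sigma[m]$ through an abelian quotient.
\end{lemma}

\begin{proof}
The proof is the same for all $\sigma$, so take $\sigma=1$. Since $\tau$ fixes
$\mu_m$, we may assume $T\ne0$, and it suffices to treat one lift of $T$. Choose
functions $f_T,g_T$ over $K_m$ with
\[
 \divi f_T=m(T)-m(0),
 \qquad f_T\circ[m]=g_T^m.
\]
By definition, $e_m(T',T)$ is the constant $g_T(Z+T')/g_T(Z)$
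\cite[Chapter~III, \S8]{AEC}.

Choose points $W_1,W_2$ with $mW_1=W-Q$ and $mW_2=W$. They have infinite order,
so $\rho=g_T(W_1)/g_T(W_2)$ is defined and nonzero, and $\rho^m=f_T(B)$. By
\eqref{eq:abel}, the point $\xi=j(T)-\iota(\rho)$ is killed by $m$. Since $\tau$
fixes $j(T)$,
\[
 (\tau-1)\xi=-\iota(\tau\rho/\rho)
 =-e_m\bigl(\kappa_{W-Q}(\tau)-\kappa_W(\tau),T\bigr)
 =e_m\bigl(\kappa_Q(\tau),T\bigr).
\]
For $\tau,\tau'\in\Gamma_{K_m}$, the formula gives $(\tau-1)(\tau'-1)=0$ on
$G[m]$. This proves the last assertion.
\end{proof}

Put $X=j(P)$, a section of $G$ over $\cO_K[1/S]$. For each $\sigma$, choose
$Y_\sigma\in G^\sigma(\Qb)$ with $mY_\sigma=X^\sigma$, and consider the cocycle
\[
 \xi_\sigma(\tau):=\tau Y_\sigma-Y_\sigma\in G^\sigma[m]
 \qquad(\tau\in\Gamma_K).
\]
For $\tau\in\Gamma_{K_m}$ it lies above $\kappa_{P^\sigma}(\tau)$.

\subsection{The reciprocity law}

Let $\Lambda$ be the group of $S$-units of $F$. The field
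$K(\mu_m,\Lambda^{1/m})$ is finite and Galois over $\Q$, and unramified outside
$S\cup\{m\}$. Its Galois group over $K(\mu_m)$ is abelian and killed by $m$.

\begin{definition}\label{def:class}
Let $\cC$ be the set of $g\in\Gamma_\Q$ such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $g|_K$ is conjugate to $c$ in $\Sigma$;
\item $g$ acts on $\mu_m$ as multiplication by $\eps$;
\item $g^2$ fixes $K(\mu_m,\Lambda^{1/m})$.
\end{enumerate}
A prime $\ell\notin S\cup\{m\}$ is \emph{admissible} if its Frobenius elements lie
in $\cC$ and $\ell P+Q\ne0$.
\end{definition}

The set $\cC$ is open, closed, and stable under conjugation. We write $\vol$ for
the Haar probability measure on $\Gamma_\Q$.

\begin{lemma}\label{lem:class}
One has $\vol(\cC)>0$. For every $g\in\cC$, the element $g^2$ acts as $-\eps$ on
all the groups $E^\sigma[m]$. Moreover, some $h\in\Gamma_{K(\mu_m)}$ acts as $-1$
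on all of them.
\end{lemma}

\begin{proof}
Since $m$ is unramified in $K$, we have $K\cap\Q(\mu_m)=\Q$. For either sign
there is therefore an element $g_0$ satisfying (i) and (ii). As $m$ is odd,
$g_0^m$ also satisfies (i) and (ii). It satisfies (iii) because $g_0^2$ fixes
$K(\mu_m)$. Thus the open set $\cC$ is nonempty.

Let $g$ satisfy (i) and (ii), for either sign $\eps$. By Chebotarev's theorem,
$g|_{K_m}$ is a Frobenius element above some prime $\ell\notin S\cup\{m\}$. Then
$\ell\equiv\eps\pmod m$, and Lemma~\ref{lem:supersingular} shows that $g^2$ acts
on $E^\sigma[m]$ as $-\ell=-\eps$. Applying this with the sign $+1$ gives $h$.
\end{proof}

By the lemma, $g^2+\eps$ maps $G^\sigma[m]$ into $\mu_m$ for $g\in\cC$. We can
therefore define a locally constant function
\begin{equation}\label{eq:Phi}
 \Phi:\cC\longrightarrow\mu_m,
 \qquad
 \Phi(g):=\sum_{\sigma\in\Sigma}\eps_\sigma\,(g^2+\eps)\,\xi_\sigma(g^2).
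\end{equation}
For $z\in K^\times$ and $\tau\in\Gamma_{K(\mu_m)}$, let $\{z,\tau\}\in\mu_m$ be
the Kummer symbol $\tau(z^{1/m})/z^{1/m}$. Finally, put
\[
 \nu_\pp:=\pi_\pp\,\overline{\pi_\pp}^{\,\eps}\in F^\times
 \qquad(\pp\nmid S).
\]

The following identity takes the place of Fermat's congruence.

\begin{proposition}[Reciprocity law]\label{prop:reciprocity}
Let $\ell$ be admissible, and let $g\in\cC$ be any Frobenius element above $\ell$.
Then
\[
 \sum_{\pp\in\sE}i_\pp(\ell P+Q)\,\{\nu_\pp,g^2\}=-\Phi(g).
\]
\end{proposition}

\begin{proof}
Let $\LL$ be a place of $\Qb$ above $\ell$ at which $g$ is a Frobenius element.
Then $g^2$ induces the Frobenius $\phi$ over $\F_{\ell^2}$ on reductions modulo
$\LL$. Put $z=f_\ell(B)$. We compute
\begin{equation}\label{eq:two-ways}
 \sum_\sigma\eps_\sigma\{\sigma z,g^2\}
 =\bigl\{\Nm_{K/F}(z)\,\overline{\Nm_{K/F}(z)}^{\,\eps},g^2\bigr\}
\end{equation}
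in two ways.

By \eqref{eq:abel},
\[
 \iota(z)=j(W+\ell P)-j(W-P)-(\ell+1)X.
\]
Conjugate this identity by $\sigma$ and reduce modulo $\LL$.
Lemma~\ref{lem:supersingular} gives $\ell\overline{P^\sigma}=-\overline{P^\sigma}$.
Thus the conjugates of $W+\ell P$ and $W-P$ have the same reduction, and by
\eqref{eq:six-points} this reduction avoids that of $B^\sigma$. The first two
terms cancel. Hence $\sigma z$ is a unit at $\LL$ and
\begin{equation}\label{eq:toric-value}
 \iota(\sigma z\bmod\LL)=-(\ell+1)\overline{X^\sigma}.
\end{equation}

Multiplication by $m$ on $G^\sigma$ is finite \'etale away from $S\cup\{m\}$.
Therefore $Y_\sigma$ has a reduction, and reduction is injective on
$G^\sigma[m]$. By Lemma~\ref{lem:supersingular}, the point
$(\phi+\ell)\overline{Y_\sigma}$ projects to zero on the elliptic curve, so it
equals $\iota(t)$ for some $t\in\overline\F_\ell^\times$. Multiplying by $m$ and
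using \eqref{eq:toric-value}, we find that $t^{-m}$ is the reduction of
$\sigma z$. Hence $(\phi-1)\iota(t)$ is the reduction of $-\{\sigma z,g^2\}$. On
the other hand,
\[
 (\phi-1)\iota(t)=(\phi+\ell)(\phi-1)\overline{Y_\sigma},
\]
which is the reduction of $(g^2+\eps)\xi_\sigma(g^2)$, since
$\ell\equiv\eps\pmod m$. The left-hand side of \eqref{eq:two-ways} is therefore
$-\Phi(g)$.

For the right-hand side, Lemma~\ref{lem:generator} and \eqref{eq:deuring} give
\[
 \Nm_{K/F}(z)=\lambda\prod_{\pp\nmid S}
 \pi_\pp^{\,i_\pp(\ell P+Q)-i_\pp(\ell P)},
 \qquad\lambda\in\Lambda.
\]
The factor $\lambda$ contributes zero, by Definition~\ref{def:class}(iii). If
$\pi_\pp\equiv1\pmod{\ell\cO_F}$, then $\nu_\pp\equiv1\pmod\LL$. In that case
$\{\nu_\pp,g^2\}$ is trivial, because it is congruent to
$\nu_\pp^{(\ell^2-1)/m}$ modulo $\LL$. By Lemma~\ref{lem:alternative}, this
removes all the terms $i_\pp(\ell P)$, as well as the terms $i_\pp(\ell P+Q)$
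with $\pp\notin\sE$. What remains is the sum in the statement.
\end{proof}

\subsection{Variation of the symbol}

Let $\Delta$ be the subgroup of $\Gamma_\Q$ fixing both $K_m$ and the maximal
abelian extension of $K(\mu_m)$. It is closed and normal in $\Gamma_\Q$, and $\cC$
is a union of cosets of $\Delta$. For $g\in\cC$ and $\theta\in\Delta$ we have
\begin{equation}\label{eq:square}
 (g\theta)^2=g^2\,(g^{-1}\theta g)\,\theta.
\end{equation}
Thus every function $g\mapsto\{z,g^2\}$ with $z\in K^\times$ is constant on these
cosets. So is every cyclotomic character. The function $\Phi$ behaves differently.

\begin{proposition}\label{prop:variation}
Let $\Psi:\cC\to\mu_m$ be locally constant and constant on cosets of $\Delta$.
Then
\[
 \vol\{g\in\cC:\Phi(g)=\Psi(g)\}\le\frac2m\vol(\cC).
\]
\end{proposition}

\begin{proof}
Fix a coset $g_0\Delta\subseteq\cC$. We shall find $\theta\in\Delta$ such that,
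for every $g\in g_0\Delta$, the map
\begin{equation}\label{eq:line}
 \{0,\ldots,m-1\}\longrightarrow\mu_m,
 \qquad t\longmapsto\Phi(g\theta^t),
\end{equation}
takes each value at most twice. Averaging over $t$ then shows that $\Phi$ takes
any given value on a proportion at most $2/m$ of the coset. The proposition
follows by integrating over the cosets.

\smallskip
\emph{The case $\eps=1$.}
By Lemma~\ref{lem:form}, there are $\tau,\tau'\in\Gamma_{K_m}$ whose images
$v=\kappa(\tau)$ and $v'=\kappa(\tau')$ satisfy $b_1(v,v')\ne0$. Put
\[
 \theta=\tau\tau'\tau^{-1}\tau'^{-1}\in\Delta.
\]
By Lemma~\ref{lem:torsion-action}, $\theta$ acts trivially on every
$G^\sigma[m]$. Apply the cocycle $\xi_\sigma$ to $\tau\tau'=\theta\tau'\tau$ and
use that lemma again. This gives
\[
 \omega_\sigma:=\xi_\sigma(\theta)
 =(\tau-1)\xi_\sigma(\tau')-(\tau'-1)\xi_\sigma(\tau)
 =e_m(y_\sigma,x'_\sigma)+e_m(x_\sigma,y'_\sigma).
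\]
Thus $\omega_\sigma\in\mu_m$ and $\sum_\sigma\omega_\sigma=b_1(v,v')$. Since
$\theta$ fixes $G^\sigma[m]$, it translates every $m$-th division point of
$X^\sigma$ by $\omega_\sigma$.

Let $g\in\cC$. The point $gY_\sigma$ is an $m$-th division point of
$X^{g\sigma}$, and $g$ fixes $\mu_m$. Hence
\[
 \xi_\sigma(g^{-1}\theta g)
 =g^{-1}(\theta gY_\sigma-gY_\sigma)=\omega_{g\sigma}.
\]
The element $g^{-1}\theta g$ also acts trivially on every $G^\sigma[m]$. By
\eqref{eq:square}, $(g\theta^t)^2$ acts on $G^\sigma[m]$ as $g^2$ does, and
\[
 \xi_\sigma\bigl((g\theta^t)^2\bigr)
 =\xi_\sigma(g^2)+t(\omega_{g\sigma}+\omega_\sigma).
\]
The operator $g^2+1$ is multiplication by $2$ on $\mu_m$. Therefore
\[
 \Phi(g\theta^t)=\Phi(g)+4t\,b_1(v,v'),
\]
and \eqref{eq:line} is injective.

\smallskip
\emph{The case $\eps=-1$.}
Now $g^2\in\Gamma_{K_m}$ for all $g\in\cC$, by Lemma~\ref{lem:class}.
Lemma~\ref{lem:torsion-action} gives
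\[
 \Phi(g)=q\bigl(\kappa(g^2)\bigr),
 \qquad\text{where}\quad
 q(v):=\sum_\sigma\eps_\sigma\,e_m(y_\sigma,x_\sigma).
\]
The polar form of the quadratic form $q$ is $b_{-1}$. By Lemma~\ref{lem:form},
$q$ is not identically zero on $V$.

By \eqref{eq:equivariance}, an element $g\in g_0\Delta$ acts on $V$. This action
is an involution and depends only on the coset. Let $V=V^+\oplus V^-$ be its
eigenspace decomposition. Since $\eps_{g\sigma}=-\eps_\sigma$ and $g$ acts as
$-1$ on $\mu_m$, we have $q(gv)=q(v)$. Thus $V^+$ and $V^-$ are orthogonal.
Moreover $g\delta=-\delta g$, so $V^-=\delta V^+$, and
$q(\delta v)=\Nm_{F/\Q}(\delta)\,q(v)$. It follows that $q(v)\ne0$ for some
$v\in V^+$.

Choose $\tau\in\Gamma_{K_m}$ with $\kappa(\tau)=v$, let $h$ be as in
Lemma~\ref{lem:class}, and put
\[
 \theta=h\tau h^{-1}\tau^{-1}.
\]
This element fixes $K_m$ and is a commutator in $\Gamma_{K(\mu_m)}$, so it lies in
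$\Delta$. By \eqref{eq:equivariance},
$\kappa(\theta)=\kappa(g^{-1}\theta g)=-2v$. Hence \eqref{eq:square} gives
\[
 \Phi(g\theta^t)=q\bigl(\kappa(g^2)-4tv\bigr).
\]
This is a quadratic polynomial in $t$ with leading coefficient $16q(v)\ne0$, so it
takes each value at most twice.
\end{proof}

\subsection{The main theorem}

We now compare the reciprocity law with the variation of its right-hand side. For
a set $\mathscr A$ of rational primes, put
\[
 \overline d(\mathscr A):=\limsup_{y\to\infty}\frac1{\log\log y}
 \sum_{\ell\in\mathscr A,\ \ell\le y}\frac1\ell.
\]
This agrees with the natural density among the primes whenever the latter exists.
For $\pp\nmid S$, let
\[
 \mathscr A_\pp:=\{\ell\text{ prime}:0<i_\pp(\ell P+Q)<\infty\}.
\]

The next estimate limits the number of indices $\ell$ that a single prime $\pp$
can account for.

\begin{lemma}\label{lem:sieve}
Let $0<s<1/2$. Uniformly for $\pp\nmid S$ and $y\ge16$,
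\[
 \sum_{\ell\in\mathscr A_\pp,\ \ell\le y}\frac1\ell
 \ll_s\frac{\log\log y}{(\log\Nm\pp)^s}.
\]
\end{lemma}

\begin{proof}
Put $n=n_\pp$. Since $\pp\mid\dd(nP)$, the estimates \eqref{eq:height} show that
$n$ and every element of $\mathscr A_\pp$ are $\gg(\log\Nm\pp)^{1/2}$. The set
$\mathscr A_\pp$ lies in one residue class modulo $n$. At most two of its elements
are $\le2n$, and they contribute $O((\log\Nm\pp)^{-1/2})$.

If there are further elements, the class is coprime to $n$. By the
Brun--Titchmarsh inequality \cite[Theorem~2]{MV}, for $x>n$ it contains at most
$2x/(\varphi(n)\log(x/n))$ primes up to $x$. Partial summation bounds the
contribution of $2n<\ell\le y$ by $O(\log\log y/\varphi(n))$. Finally,
$\varphi(n)\gg_s n^{2s}\gg(\log\Nm\pp)^s$.
\end{proof}

\begin{theorem}\label{thm:main}
If $(P,Q)$ is nondegenerate, then \eqref{eq:divergence} holds. In particular, $P$
and $Q$ generate the same subgroup modulo infinitely many primes.
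\end{theorem}

\begin{proof}
Suppose that $\sum_{\pp\in\sE}(\log\Nm\pp)^{-s}$ converges for some $s$ with
$0<s<1/2$. Put $\eta=\vol(\cC)/4$, which is positive by Lemma~\ref{lem:class}. By
the uniformity in Lemma~\ref{lem:sieve}, there is a finite set
$\sE_0\subseteq\sE$ such that
\[
 \mathscr B_1:=\bigcup_{\pp\in\sE\setminus\sE_0}\mathscr A_\pp
 \qquad\text{satisfies}\qquad
 \overline d(\mathscr B_1)\le\eta.
\]

For $\pp\in\sE_0$ and $k\ge1$, let $n_{\pp,k}$ be the order of $P$ modulo
$\pp^k$. It tends to infinity with $k$, because $P$ has infinite order. The
integers $n$ with $i_\pp(nP+Q)\ge k$, if there are any, form one residue class
modulo $n_{\pp,k}$. By the prime number theorem for progressions, we may fix $k$
so large that
\[
 \mathscr B_2:=\{\ell:i_\pp(\ell P+Q)\ge k\text{ for some }\pp\in\sE_0\}
 \qquad\text{satisfies}\qquad
 \overline d(\mathscr B_2)\le\eta.
\]
Put $M=\prod_{\pp\in\sE_0}n_{\pp,k}$. For $\pp\in\sE_0$, the integer
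\[
 w_\pp(n):=\min\{i_\pp(nP+Q),k\}
\]
depends only on $n$ modulo $M$. Let $\chi_M:\Gamma_\Q\to(\Z/M\Z)^\times$ be the
cyclotomic character, and define
\[
 \Psi(g):=-\sum_{\pp\in\sE_0}w_\pp\bigl(\chi_M(g)\bigr)\{\nu_\pp,g^2\}
 \qquad(g\in\cC).
\]
This function is locally constant and constant on cosets of $\Delta$. By
Proposition~\ref{prop:variation}, the open and closed set
$\mathcal Z=\{g\in\cC:\Phi(g)=\Psi(g)\}$ has measure at most $(2/m)\vol(\cC)$.

Let $\ell\nmid M$ be admissible and outside $\mathscr B_1\cup\mathscr B_2$. Then
$i_\pp(\ell P+Q)$ vanishes for $\pp\in\sE\setminus\sE_0$ and equals $w_\pp(\ell)$
for $\pp\in\sE_0$. By Proposition~\ref{prop:reciprocity}, every Frobenius element
above $\ell$ lies in $\mathcal Z$. Chebotarev's theorem shows that the primes with
this property have density at most $\vol(\mathcal Z)$, whereas the admissible
primes have density $\vol(\cC)$. Hence
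\[
 \vol(\cC)\le2\eta+\frac2m\vol(\cC)
 \le\Bigl(\frac12+\frac25\Bigr)\vol(\cC),
\]
a contradiction.
\end{proof}

\section{Nondegenerate pairs and examples}\label{sec:pairs}

\subsection{A height criterion over arbitrary number fields}

We normalize the N\'eron--Tate pairing so that it does not depend on the ground
field. It is invariant under conjugation of the curve and the points, and
\[
 \langle u_\sigma R,u_\sigma R'\rangle=d_\sigma\langle R,R'\rangle,
 \qquad
 \langle\alpha R,R'\rangle=\langle R,\overline\alpha R'\rangle.
\]
These properties prevent cancellation among the conjugates in
Definition~\ref{def:nondegenerate}.

\begin{proposition}\label{prop:height}
With the pairing extended to the $F$-vector space $E(K)\otimes\Q$, one has
\begin{align*}
 \sum_{i,j}\langle R_i,H^{+1}_{ij}R_j\rangle
 &=2n_0^2[K:\Q]\,\langle P,Q\rangle,\\
 \sum_{i,j}\langle R_i,\delta H^{-1}_{ij}R_j\rangle
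 &=2n_0^2[K:\Q]\,\langle\delta P,Q\rangle.
\end{align*}
Here the superscripts $\pm1$ denote the sign $\eps$.
\end{proposition}

\begin{proof}
By \eqref{eq:coordinates}, the first sum equals
\[
 n_0^2\sum_\sigma
 \bigl(\langle Q^\sigma,P^\sigma\rangle+\langle P^\sigma,Q^\sigma\rangle\bigr),
\]
and each pairing here is $\langle P,Q\rangle$. For $\eps=-1$, the second sum
equals
\[
 n_0^2\sum_\sigma\eps_\sigma
 \bigl(\langle Q^\sigma,\delta P^\sigma\rangle
 -\langle P^\sigma,\delta Q^\sigma\rangle\bigr)
 =2n_0^2\sum_\sigma\langle\eps_\sigma\delta P^\sigma,Q^\sigma\rangle.
\]
Since $\eps_\sigma\delta P^\sigma=(\delta P)^\sigma$, each term of the last sum is
$\langle\delta P,Q\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro-K}]
The hypothesis implies that $P$ and $Q$ have infinite order. By
Lemma~\ref{lem:base-change} we may assume (K1)--(K3). Since $F=\Q+\Q\delta$, one
of $\langle P,Q\rangle$ and $\langle\delta P,Q\rangle$ is nonzero. The pair is
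nondegenerate by Proposition~\ref{prop:height}, and Theorem~\ref{thm:main}
applies.
\end{proof}

\subsection{Curves over \texorpdfstring{$\Q$}{Q} and over the CM field}

When the curve and the points are defined over $F$, they have at most two
conjugates. These cannot cancel for both signs, even if the points are orthogonal.

\begin{proposition}\label{prop:CM-field}
If $E$ is defined over $F$, then every pair of points of infinite order in $E(F)$
is nondegenerate.
\end{proposition}

\begin{proof}
The degrees $[F(j(E)):F]$ and $[\Q(j(E)):\Q]$ both equal the class number of
$\cO$ \cite[\S\S11 and~13]{Cox}. Hence $j(E)\in\Q$. Choose a curve $E_0/\Q$ and an
isomorphism $w:E_0\to E$ over $\Qb$. The isomorphism
\[
 u:=w\circ(w^c)^{-1}:E^c\longrightarrow E
\]
satisfies $u\circ u^c=1$. Take $K$ satisfying (K1) and (K2) over which $w$ is
defined. Put $u_\sigma=1$ if $\sigma$ fixes $F$, and $u_\sigma=u$ otherwise.

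Let $a,b,a',b'\in\cO^r$ be the coordinate vectors in \eqref{eq:coordinates} of
$P,Q,uP^c,uQ^c$, respectively. All four are nonzero. Adding the matrices of
Definition~\ref{def:nondegenerate} for the two signs gives
\[
 \sum_{\eps=\pm1}H^\eps_{ij}
 =2[K:F]\bigl(\overline{b_i}\,a_j+\overline{a'_i}\,b'_j\bigr).
\]
Suppose that both matrices vanish. The rank-one matrices
$(\overline{b_i}a_j)$ and $(\overline{a'_i}b'_j)$ are then opposite. Hence
$a'=\beta b$ and $b'=\alpha a$, with $\alpha,\beta\in F$ and
$\overline\beta\alpha=-1$. In $E(K)\otimes\Q$ this says
\[
 uP^c=\beta Q,
 \qquad uQ^c=\alpha P.
\]
Conjugating the first equality gives $u^cP=\overline\beta Q^c$. Applying $u$, we
obtain
\[
 P=\overline\beta\,uQ^c=\overline\beta\alpha P=-P
\]
in $E(K)\otimes\Q$. This is impossible, since $P$ has infinite order.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro-Q}]
If $K=\Q$, extend scalars to $F$. The pair is nondegenerate by
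Proposition~\ref{prop:CM-field}. Theorem~\ref{thm:main} gives
\eqref{eq:divergence} over a finite extension, and Lemma~\ref{lem:base-change}
gives it over the original field.
\end{proof}

As an illustration, consider
\[
 E:\ y^2=x^3+17,
 \qquad P=(-2,3),\qquad Q=(-1,4).
\]
Since $\#E(\F_5)=6$ and $\#E(\F_7)=13$, the group $E(\Q)$ is torsion-free. The
points
\[
 P+Q=(4,-9),
 \qquad P-Q=(52,375)
\]
are integral, so $\overline P_p\ne\pm\overline Q_p$ at every prime of good
reduction. Nevertheless, Theorem~\ref{thm:intro-Q} shows that
$\langle\overline P_p\rangle=\langle\overline Q_p\rangle$ for infinitely many $p$.

\begin{remark}\label{rem:limits}
Cancellation in Definition~\ref{def:nondegenerate} does occur over larger fields.
Let $E$ and $P$ be defined over $\Q$, and let $Q$ be a point of trace zero over a
quadratic field different from $F$. With $u_\sigma=1$, the vectors $b_\sigma$ vary
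by the character of that field, and both matrices $H^\eps$ vanish. Our argument
gives no conclusion for such pairs.

Complex multiplication is essential in Lemma~\ref{lem:alternative}. For a curve
without it and a large prime $\ell$, the divisibility $\ell\mid\#E(k_\pp)$ imposes
no congruence condition on $\pp$. Problem~\ref{prob:main} remains open for
independent points on such curves.
\end{remark}

\end{document}
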